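\documentclass[12pt]{article}
\usepackage{amsmath}
\title{Pappus en Bref}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}

\def\P{\mbox{\boldmath{$P$}}}
\def\Q{\mbox{\boldmath{$Q$}}}
\def\R{\mbox{\boldmath{$R$}}}
\def\Z{\mbox{\boldmath{$Z$}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\maketitle

\begin{abstract}
Schwartz proved that each Pappus modular group preserves an embedded
copy of the Farey pattern of geodesics in $X=SL_3(\R)/SO(3)$, and that
generically this pattern has no other symmetries. We give a short,
self-contained proof. It rests on one $3 \times 3$ matrix and a rule of
signs. The proof also determines exactly when the pattern has extra
symmetries.
\end{abstract}

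\section{Introduction}

From two collinear triples of points, Pappus's Theorem makes a third.
By repeating this step, Schwartz [{\bf S0}] obtained a $2$-parameter
family of actions of the modular group on the variety $\cal P$ of flags
in the projective plane. Their images are the {\it Pappus modular
groups\/}. We index them by points $(x,y) \in (-1,1)^2$, as explained in
\S \ref{normal}.

These groups are relatively Anosov [{\bf ZZ}], they are limits of Anosov
groups [{\bf BLV}], and they form the boundary of a component of the
space of discrete faithful representations [{\bf S3}]. In [{\bf S1}],
Schwartz described their action on the symmetric space
$X=SL_3(\R)/SO(3)$ by means of a pattern of geodesics. In [{\bf S2}] he
extended the description to their Anosov deformations. Our purpose is to
simplify the proof of the main theorem of [{\bf S1}].

The {\it Farey geodesics\/} in the upper half-plane join the fractions
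$m/n$ and $m'/n'$ for which $|mn'-m'n|=1$, with $\infty=1/0$. They are
pairwise disjoint. Call their union $F$. A geodesic in $X$ is
{\it medial\/} if its ends lie in the natural copy of $\cal P$ in the
visual boundary. A {\it Farey pattern\/} is an injection $\mu: F \to X$
that carries each Farey geodesic isometrically onto a medial geodesic,
in such a way that two Farey geodesics have the same number of common
ends as their images do. The {\it isometry group\/} of the pattern
consists of the isometries of $X$ that preserve $\mu(F)$.
\newline
\newline
{\bf Main Result:\/}
We prove [{\bf S1}, Theorem 1.1], with its genericity condition made
exact.

\begin{theorem}
\label{pattern}
Each Pappus modular group acts by isometries on a Farey pattern. The
group with parameters $(x,y)$ is the whole isometry group of its pattern
if and only if $xy(x^2-y^2) \neq 0$.
\end{theorem}

\noindent
{\bf Proof Sketch:\/}
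In suitable coordinates the group is generated by the standard polarity
and the matrix
\begin{equation}
\label{R}
R=\begin{pmatrix} p & -q & x-y \\ q & 0 & 0 \\ x+y & 0 & -p \end{pmatrix},
\qquad p=\sqrt{1-x^2}, \quad q=\sqrt{1-y^2}.
\end{equation}
The group attaches a flag to each rational number $r$. If
$[z_1:z_2:z_3]$ is the point of this flag, then $z_1z_2$ has the sign of
$r$. Suppose that the geodesic for $\{r,r'\}$ meets the geodesic for
$\{0,\infty\}$. Reflection in the common point swaps the ends of the
first geodesic, and the sign rule turns this fact into the equation
$\sgn r=-\sgn r'$. The only Farey geodesic satisfying this equation is
$\{0,\infty\}$. So the pattern is embedded. The statement about
symmetries reduces to a question about two vectors in $\R^2$.
\newline
\newline
{\bf Comparison with Earlier Work:\/}
The only earlier proof I know is the one in [{\bf S1}], and our pattern
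is the one built there. Several ingredients are also Schwartz's: the
nesting of boxes [{\bf S0}], the position of a box in which its polarity
is standard [{\bf S1}, \S 4.2], the two points used to rule out extra
symmetries [{\bf S1}, \S 4.4], and the use of the region $z_1z_2>0$
[{\bf S1}, \S 4.5]. Up to sign, our parameters are those of [{\bf BLV}].
Matrices for these groups, in other coordinates, appear in [{\bf S3}].

The savings come from two observations. First, transposing $R$ just
changes the signs of $q$ and $y$. Thanks to this, a calculation with a
single box suffices. We need neither the relations among the box
operations, nor the transformation law of the box invariant, nor the
compatibility of the operations with duality. Second, the reflection
argument proves disjointness in one step. In [{\bf S1}] the asymptotic
and non-asymptotic pairs are treated separately, and the latter require
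a slope lemma for orthogonal triangles and a further induction on the
lines that cross a box.
\newline

In \S 2 we list the textbook facts we use about $X$. In \S 3 we
construct the groups and prove the sign rule. In \S 4 we deduce Theorem
\ref{pattern}. No result about Pappus modular groups is assumed.

\section{Background on the Symmetric Space}

\subsection{Projective Geometry}

Points and lines of the projective plane $\P$ are the subspaces of
$\R^3$ of dimensions $1$ and $2$. We name a point by any vector that
spans it, and we write $e_1,e_2,e_3$ for the standard basis. A
{\it flag\/} is a pair $(v,L)$ where $v$ is a point on the line $L$. The
group of {\it projective transformations\/} is $PGL_3(\R)=SL_3(\R)$.

The {\it standard polarity\/} $\Delta$ sends a subspace to its
orthogonal complement. It acts on flags by
$\Delta(v,L)=(L^{\perp},v^{\perp})$, and
$\Delta g \Delta=(g^{\top})^{-1}$ for every projective transformation
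$g$. The maps $\Delta \circ g$ are the {\it dualities\/}. Those for
which $g$ is a definite symmetric matrix are the {\it elliptic
polarities\/}.

\subsection{Isometries and Geodesics}

We view $X$ as the space of positive definite symmetric $3 \times 3$
matrices of determinant $1$. The following facts are classical. See
[{\bf BH}, Chapter II.10] and [{\bf Hel}].
\newline
\newline
{\bf Isometries:\/}
An element $g \in SL_3(\R)$ acts on $X$ by
$Y \mapsto (g^{-1})^{\top}Yg^{-1}$, and $\Delta$ acts by
$Y \mapsto Y^{-1}$. This identifies the group of projective
transformations and dualities with the group of all isometries of $X$.
\newline
\newline
{\bf Reflections:\/}
Two distinct points of $X$ lie on exactly one geodesic. The
{\it reflection\/} in a point $S \in X$ is the isometry
$Y \mapsto SY^{-1}S$. It reverses each geodesic through $S$. If we regard
$S$ as an element of $SL_3(\R)$, this reflection is $\Delta \circ S$.
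\newline
\newline
{\bf Medial Geodesics:\/}
With the metric scaled as in [{\bf S1}], the curve
\begin{equation}
\gamma(\theta)=\diag\big(e^{-\sqrt 2\,\theta},\,e^{\sqrt 2\,\theta},\,1\big)
\end{equation}
is a unit speed geodesic. The medial geodesics are its images under
isometries. The set of their ends is identified with $\cal P$,
equivariantly for all isometries, so that
$\gamma(+\infty)=(e_1,e_2^{\perp})$ and
$\gamma(-\infty)=(e_2,e_1^{\perp})$.

\section{The Groups}

\subsection{Marked Boxes}

We first recall the definitions, in the notation of [{\bf S1}]. A
{\it convex marked box\/} is a sextuple $M=(s,t,u,a,b,c)$ of points of
$\P$. It is required that in some affine chart $s,u,a,c$ are the
consecutive corners of a square, with $t$ interior to the side $su$ and
$b$ interior to the side $ac$. The sextuple $(u,t,s,c,b,a)$ names the
same box. The three Pappus points of $M$ are
$$a'=\overline{ta} \cap \overline{ub}, \qquad
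b'=\overline{sa} \cap \overline{uc}, \qquad
c'=\overline{tc} \cap \overline{sb}.$$
From $M$ one forms three more boxes and a sextuple of lines:
\begin{align*}
{\sf i}(M)&=(c,b,a,s,t,u), &
{\sf t}(M)&=(s,t,u,a',b',c'), \\
{\sf b}(M)&=(a',b',c',c,b,a), &
M^*&=(\overline{ct},\overline{su},\overline{at},
      \overline{sb},\overline{ac},\overline{ub}).
\end{align*}

The {\it Pappus modular group\/} $\Lambda$ of $M$ has two generators.
One is the elliptic polarity taking $M$ to ${\sf i}(M)^*$ and $M^*$ to
${\sf i}(M)$. The other is the projective transformation of order $3$
that acts as ${\sf i}(M) \to {\sf t}(M) \to {\sf b}(M)$. We now exhibit
both.

\subsection{The Generators}
\label{normal}

Draw $M$ as a square in an affine plane of $\R^3$ that misses the
origin, so that its six points become vectors. Let
$o=(u-s)/2=(a-c)/2$. Define $x,y \in (-1,1)$ by requiring that $t+xo$
and $b+yo$ be the midpoints of the sides $su$ and $ac$. These are the
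{\it parameters\/} of $M$. Let $p,q,R$ be as in Equation \ref{R}. From
now on we take $t/p,\ b/q,\ o$ as our basis of $\R^3$. Then
\begin{equation}
\label{coords}
\begin{aligned}
s&=(p,0,x-1), &\quad t&=(p,0,0), &\quad u&=(p,0,x+1),\\
c&=(0,q,y-1), & b&=(0,q,0), & a&=(0,q,y+1).
\end{aligned}
\end{equation}

\begin{lemma}
\label{gen}
The generators of $\Lambda$ are $\Delta$ and $R$.
\end{lemma}

\startproof
Since $p^2+x^2=q^2+y^2=1$, both $(s,u,b)$ and $(a,c,t)$ are orthogonal
bases. Hence
$$\Delta(M)=(\overline{ub},\overline{ca},\overline{sb},
\overline{ct},\overline{su},\overline{at})={\sf i}(M)^*,
\qquad \Delta(M^*)=(a,b,c,u,t,s)={\sf i}(M).$$

The trace of $R$ is $0$, and the sum of its principal $2 \times 2$
minors is $q^2-p^2-x^2+y^2=0$. By the Cayley--Hamilton Theorem,
$R^3=\det(R)\,I=-pq^2I$. So $R$ has order $3$ on $\P$. Introduce the
positive numbers $\alpha=\frac{1+y}{1+x}$ and $\beta=\frac{1-y}{1-x}$.
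By Equation \ref{coords}, the Pappus points are
\begin{equation}
\label{pappus}
a'=\alpha t+a=\alpha u+b, \qquad b'=s+a=u+c, \qquad
c'=\beta t+c=\beta s+b.
\end{equation}
Multiplying out, we find that $R/p$ sends $c,b,a,s,t,u$ respectively to
$$-\beta s, \quad -\alpha\beta t, \quad -\alpha u, \quad
a', \quad b', \quad c'.$$
So, up to positive factors, $R$ acts on vectors by
\begin{equation}
\label{cycle}
(-c,-b,-a) \to (s,t,u) \to (a',b',c') \to (c,b,a).
\end{equation}
The last arrow follows from the first two because $R^3$ is a negative
scalar. Thus $R$ acts as ${\sf i}(M) \to {\sf t}(M) \to {\sf b}(M)$.
\endproof

\noindent
{\bf Remark:\/}
The generators are unique. Another choice would differ from ours by a
nontrivial projective symmetry $K$ of $M$. Such a map swaps $s$ with $u$
and $a$ with $c$, and it fixes $t$ and $b$. This forces $x=y=0$ and
$K=\diag(1,1,-1)$. But then $RK$ has order $6$ and $\Delta K$ is not
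elliptic.

\subsection{Nesting}

Let $Q_+ \subset \P$ consist of the strictly positive linear
combinations of $s,u,a,c$. Define $Q_-$ in the same way from
$s,u,-a,-c$.

\begin{lemma}
\label{nest}
$R^{\pm 1}(Q_-) \subset Q_+$ and
$(R^{\top})^{\pm 1}(Q_+) \subset Q_-$.
\end{lemma}

\startproof
By Equation \ref{cycle}, the set $R(Q_-)$ consists of the strictly
positive combinations of $s,u,a',c'$, and the set
$R^{-1}(Q_-)=R^2(Q_-)$ consists of those of $a',c',c,a$. All of these lie
in $Q_+$, because $a'=\alpha t+a$ and $c'=\beta t+c$, and $t$ is a
strictly positive combination of $s$ and $u$.

These calculations used the identity $q^2=1-y^2$ but not the sign of
$q$. So we may replace $(q,y)$ by $(-q,-y)$. This turns $R$ into
$R^{\top}$. It also fixes $s,u$ and turns $a,c$ into $-c,-a$, so it
exchanges $Q_+$ and $Q_-$. The second inclusion follows.
\endproof

\subsection{The Sign Rule}

The modular group $G=PSL_2(\Z)$ is the free product of the cyclic
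groups generated by $\sigma(z)=-1/z$ and $\tau(z)=1-1/z$, which have
orders $2$ and $3$. Define a surjection $\rho: G \to \Lambda$ by
$\rho(\sigma)=\Delta$ and $\rho(\tau)=R$. Note that
$\rho(\sigma\tau^{-1}\sigma)=R^{\top}$.

The group $G$ is transitive on $\Q \cup \infty$, and the stabilizer of
$\infty$ is generated by $\tau\sigma(z)=z+1$. The polarity $\Delta$ takes
the flag $(t,\overline{su})=(e_1,e_2^{\perp})$ to
$(b,\overline{ac})=(e_2,e_1^{\perp})$, and $R$ takes it back, by Equation
\ref{cycle}. Hence there is a unique $\rho$-equivariant map
$$\phi: \Q \cup \infty \to {\cal P}, \qquad
\phi(\infty)=(e_1,e_2^{\perp}), \qquad \phi(0)=(e_2,e_1^{\perp}).$$
Let $v(r)$ be the point of the flag $\phi(r)$. Since $1=\tau(\infty)$
and $-1=\sigma\tau^{-1}\sigma(\infty)$, the points $v(1)$ and $v(-1)$ are
the first column and the first row of $R$:
\begin{equation}
\label{two}
v(\pm 1)=[p:\pm q:x \pm y]=[\,s+u \pm (a+c)\,].
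\end{equation}

Set $\sgn [z_1:z_2:z_3]=\sgn(z_1z_2)$, and set $\sgn 0=\sgn \infty=0$.

\begin{lemma}[Sign Rule]
$\sgn v(r)=\sgn r$ for all $r \in \Q \cup \infty$.
\end{lemma}

\startproof
This is clear for $r=0,\infty$. By Equation \ref{coords}, the points of
$Q_{\pm}$ have sign $\pm 1$. So it is enough to show that $v(r) \in Q_+$
for $r>0$ and $v(r) \in Q_-$ for $r<0$. We use induction on the
{\it height\/} $|m|+|n|$ of the reduced fraction $r=m/n$. Equation
\ref{two} settles the cases $r=\pm 1$.

If $r>0$ and $r \neq 1$, then one of the numbers
$$\tau(r)=\frac{m-n}{m}, \qquad \tau^{-1}(r)=\frac{n}{n-m}$$
is negative and has smaller height than $r$. Hence $v(r)$ lies in
$R^{-1}(Q_-)$ or in $R(Q_-)$, and so in $Q_+$ by Lemma \ref{nest}.

The map $\sigma$ preserves heights and reverses signs. So if $r<0$ and
$r \neq -1$, then one of the numbers $\sigma\tau^{\pm 1}\sigma(r)$ is
positive and has smaller height than $r$. Hence $v(r)$ lies in one of the
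sets $(R^{\top})^{\pm 1}(Q_+)$, and so in $Q_-$.
\endproof

\section{The Picture in the Symmetric Space}

\subsection{The Pattern}

The group $G$ is transitive on the Farey geodesics. The stabilizer of
the imaginary axis is $\{1,\sigma\}$, and we have
$\sigma(ie^{\theta})=ie^{-\theta}$ and
$\Delta(\gamma(\theta))=\gamma(-\theta)$. Therefore the formula
\begin{equation}
\mu\big(g(ie^{\theta})\big)=\rho(g)\big(\gamma(\theta)\big),
\qquad g \in G, \quad \theta \in \R,
\end{equation}
defines an equivariant map $\mu: F \to X$. In particular, $\Lambda$
preserves $\mu(F)$. The map $\mu$ carries the Farey geodesic with ends
$r,r'$ isometrically onto a medial geodesic with ends
$\phi(r),\phi(r')$.

\begin{lemma}
\label{ends}
The map $\phi$ is injective. Hence two Farey geodesics have the same
number of common ends as their images under $\mu$.
\end{lemma}

\startproof
Suppose that $\phi(r)=\phi(r')$. By equivariance we may take
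$r'=\infty$. The Sign Rule gives $r \in \{0,\infty\}$. Since
$\phi(0) \neq \phi(\infty)$, we get $r=\infty$.
\endproof

It follows that $\rho$ is faithful, and that the stabilizer of $\gamma$
in $\Lambda$ is $\{1,\Delta\}$.

\subsection{Symmetries}

\begin{lemma}
\label{generic}
If $xy(x^2-y^2) \neq 0$, then every isometry $\psi$ of $X$ that
preserves $\mu(F)$ belongs to $\Lambda$.
\end{lemma}

\startproof
A geodesic contained in $\mu(F)$ shares two points with one of the
countably many geodesics of the pattern, and so equals it. Thus $\psi$
permutes the geodesics of the pattern. By Lemma \ref{ends}, it induces an
automorphism of the Farey graph. Composing with an element of $\Lambda$,
we arrange that $\psi$ preserves $\gamma$. Composing with $\Delta$ if
necessary, we also arrange that $\psi$ is a projective transformation.
We show that $\psi$ is now the identity.

The map $\psi$ preserves the pair $\{\phi(0),\phi(\infty)\}$. So it
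preserves the line $z_3=0$ through $e_1$ and $e_2$, and it permutes the
lines $z_1=0$ and $z_2=0$. In the affine chart $z_3=1$ it is therefore a
linear map that multiplies the function $z_1z_2$ by a constant $\kappa$.
The only common neighbors of $0$ and $\infty$ in the Farey graph are
$\pm 1$, so $\psi$ permutes the two vectors
$$v(1)=\frac{(p,q)}{x+y}, \qquad v(-1)=\frac{(p,-q)}{x-y}.$$
These form a basis of $\R^2$. If $\psi$ swaps them, then $\psi^2=I$ and
$\kappa=\pm 1$. Comparing $|z_1z_2|$ at the two vectors gives
$(x+y)^2=(x-y)^2$, contrary to $xy \neq 0$. So $\psi$ fixes both vectors,
and $\psi=I$.
\endproof

The converse is not part of the theorem in [{\bf S1}], though the extra
symmetries are observed in [{\bf S1}, \S 5].

\begin{lemma}
\label{special}
If $xy(x^2-y^2)=0$, then some isometry outside $\Lambda$ preserves
$\mu(F)$.
\end{lemma}

\startproof
Let $J(z_1,z_2,z_3)$ be
$$(-z_1,z_2,z_3), \qquad (z_1,-z_2,z_3), \qquad (z_2,z_1,\pm z_3)$$
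in the respective cases $x=0$, $y=0$, $x=\pm y$. Equation \ref{R} gives
$JRJ=R^{\top}$ in the first two cases and $JRJ=pq\,R^{-1}$ in the third.
Being orthogonal, $J$ commutes with $\Delta$. So $J$ normalizes
$\Lambda$. Since $J$ preserves $\gamma$, it preserves
$\mu(F)=\Lambda(\gamma)$. Finally, $J \notin \Lambda$ because $J$ is
neither $1$ nor $\Delta$.
\endproof

\subsection{Embedding}

\begin{lemma}
\label{embed}
The map $\mu$ is injective.
\end{lemma}

\startproof
We must show that distinct Farey geodesics have disjoint images. By
equivariance we may take one of the images to be $\gamma$. So suppose
that the image of the Farey geodesic with ends $r,r'$ meets $\gamma$ at a
point $S$. The reflection $\Delta \circ S$ reverses this image, and hence
takes $\phi(r)$ to $\phi(r')$. Therefore
$$S(\phi(r))=\Delta(\phi(r'))=\phi(-1/r').$$
The matrix $S$ is positive and diagonal, so it preserves the sign of
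every point of $\P$. The Sign Rule now gives $\sgn r=-\sgn r'$. A Farey
geodesic cannot have one positive end and one negative end, as it would
then cross the imaginary axis. So both signs are $0$, and
$\{r,r'\}=\{0,\infty\}$.
\endproof

By Lemmas \ref{ends} and \ref{embed}, the map $\mu$ is a Farey pattern,
and $\Lambda$ preserves it. By Lemmas \ref{generic} and \ref{special},
$\Lambda$ is its whole isometry group exactly when
$xy(x^2-y^2) \neq 0$. This proves Theorem \ref{pattern}.
\newline
\newline
{\bf Remark:\/}
Schwartz also shows that the flats containing the geodesics of the
pattern are pairwise disjoint. The proof of Lemma \ref{embed} gives this
too. Indeed, the flat containing $\gamma$ consists of positive diagonal
matrices, and reflection in any point of a flat swaps the two ends of
every geodesic in that flat.

\section{References}

\noindent
[{\bf BH}] M. R. Bridson and A. Haefliger, {\it Metric Spaces of
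Non-Positive Curvature\/}, Grundlehren Math. Wiss. {\bf 319}, Springer
(1999)
\vskip 8 pt
\noindent
[{\bf BLV}] T. Barbot, G.-S. Lee, and V. P. Val\'erio, {\it Pappus
Theorem, Schwartz Representations and Anosov Representations\/},
Ann. Inst. Fourier {\bf 68} (2018), no. 6
\vskip 8 pt
\noindent
[{\bf Hel}] S. Helgason, {\it Differential Geometry, Lie Groups, and
Symmetric Spaces\/}, Academic Press (1978)
\vskip 8 pt
\noindent
[{\bf S0}] R. E. Schwartz, {\it Pappus's Theorem and the Modular
Group\/}, Publ. Math. IH\'ES {\bf 78} (1993), 187--206
\vskip 8 pt
\noindent
[{\bf S1}] R. E. Schwartz, {\it Le Retour de Pappus\/},
arXiv 2412.02417 (2024)
\vskip 8 pt
\noindent
[{\bf S2}] R. E. Schwartz, {\it Patterns of Geodesics, Shearing, and
Anosov Representations of the Modular Group\/}, arXiv 2412.18457 (2024)
\vskip 8 pt
\noindent
[{\bf S3}] R. E. Schwartz, {\it On Pappus and Anosov Representations of
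the Modular Group\/}, arXiv 2605.15317 (2026)
\vskip 8 pt
\noindent
[{\bf ZZ}] F. Zhu and A. Zimmer, {\it Relatively Anosov representations
via flows II: examples\/}, arXiv 2207.14738 (2022)

\end{document}
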